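\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\ksyg{\mbox{$k$-SYG}}
\newcommand{\etal}{\emph{et~al.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Perfect Matchings in the Semi-Yao ($\Theta_6$) Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that the six-cone Semi-Yao graph, also known as the \textit{$\Theta_6$-graph}, of any $n$ points in general position in the plane has a matching of size $\lfloor n/2\rfloor$. This settles a conjecture of Babu, Biniaz, Maheshwari, and Smid (2014). The best previous bound was $(3n-8)/7$.

The result follows from a stronger one: deleting any $s$ vertices from the graph leaves at most $s+1$ connected components. The proof is a discharging argument that compares points only by their projections on the cone axes.

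As a consequence, the $k$-Semi-Yao graph keeps a matching that misses at most one vertex after any $k-1$ vertices fail. We also show that $n-1$ points are always needed to \textit{block} a $\Theta_6$-graph, where the best previous bound was $3n/4-2$. All of these bounds are tight.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Sensors, robots, and radio stations often keep links to only a few nearby devices, one in each of several directions. The resulting networks are \textit{cone-based proximity graphs}. They are sparse, they contain short routes, and they can be updated quickly when the devices move. A natural further requirement is that the devices can be grouped into linked pairs, so that each has a partner.

For the Delaunay triangulation, such a pairing has been known to exist since 1990. We consider the same question for the theta graph with six cones. Section~\ref{sec:problem} states the problem, and Section~\ref{sec:framework} recalls the tool from matching theory through which we approach it.

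\subsection{Problem Statement}\label{sec:problem}
Let $P$ be a set of $n$ points in $\mathbb{R}^2$. The three lines through a point $p$ at angles $0$, $\pi/3$, and $2\pi/3$ cut the plane into six open cones $C_0(p),\dots,C_5(p)$. As in the earlier work on this problem, we assume \textit{general position}: none of these lines contains two points of $P$.

The \textit{Semi-Yao graph} $G(P)$, or \textit{$\Theta_6$-graph}~\cite{Clarkson,Keil}, joins each $p\in P$ to one point in each nonempty cone of $p$, namely the point with the smallest projection on the bisector of the cone. Joining $p$ to the first $k$ points in this order (or to all of them, if there are fewer) gives the \textit{$k$-Semi-Yao graph} (\ksyg) of Rahmati, Abam, King, and Whitesides~\cite{RAKW}. Throughout the paper the number of cones is six.

A matching is \textit{near-perfect} if it misses at most one vertex; for even $n$ such a matching is perfect. Babu, Biniaz, Maheshwari, and Smid~\cite{Babu} conjectured that $G(P)$ always has a near-perfect matching.

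Whenever $p$ selects a point $q$, the part of the cone that precedes $q$ is an open equilateral triangle with no point of $P$. A set \textit{blocks} $P$ if it has a point in every such triangle. The \textit{blocking problem} asks for $\beta(n)$, the least size of a set that blocks some set of $n$ points~\cite{Biedl}.

\subsection{Tutte--Berge Framework}\label{sec:framework}
For a graph $G$ and a set $S$ of its vertices, let $c(G-S)$ be the number of connected components of $G-S$, and let $\mathrm{odd}(G-S)$ be the number of those with an odd number of vertices. The Tutte--Berge formula~\cite{Berge} says that a maximum matching of $G$ misses exactly
\[
\max_S\,\bigl(\mathrm{odd}(G-S)-|S|\bigr)
\]
vertices. Hence $G$ has a near-perfect matching if $c(G-S)\leq |S|+1$ for every $S$. This is the inequality that we prove.

\subsection{Related Work}
\paragraph{Empty disks and squares.}
Dillencourt~\cite{Dillencourt} proved that Delaunay triangulations have near-perfect matchings, by bounding $c(G-S)$ with an argument about angles. \'Abrego~\etal~\cite{Abrego} obtained the corresponding result for axis-parallel squares in place of disks. Blocking sets for Delaunay triangulations were studied by Aichholzer~\etal~\cite{Aichholzer}.

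\paragraph{Empty triangles.}
Bonichon~\etal~\cite{Bonichon} showed that $G(P)$ is the union of two plane graphs, the triangular-distance Delaunay graphs of Chew~\cite{Chew} for upward and for downward triangles. Babu~\etal~\cite{Babu} proved that each of the two has a matching of size $\lceil (n-1)/3\rceil$, and that this cannot be improved for one of them alone. For a single orientation, Biniaz, Maheshwari, and Smid~\cite{Biniaz} obtained a perfect matching by allowing each triangle to contain two other points.

Biedl, Biniaz, Irvine, Jain, Kindermann, and Lubiw~\cite{Biedl} counted faces in both plane graphs together and obtained a matching of size $(3n-8)/7$ in $G(P)$. They also related matchings to blocking sets in both directions, and proved $\beta(n)\geq 3n/4-2$. To our knowledge, neither bound has been improved since.

\paragraph{The Semi-Yao graph.}
Rahmati~\etal~\cite{RAKW} base their kinetic data structures on two observations. First, the graph depends only on the orders of the points along a constant number of axes. Second, edges can be found from the opposite side: if $q$ is the $i^{th}$ nearest neighbor of $p$, then $p$ is among the first $i$ points in a cone of $q$. (For $i=1$, see also Agarwal, Kaplan, and Sharir~\cite{AKS}.) Thus the view from one point forces a choice made by another.

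\subsection{Our Contributions}
We prove that $c(G(P)-S)\leq |S|+1$ for every $S\subseteq P$. This gives the conjecture of Babu~\etal, and it extends to the \ksyg~under vertex failures. We also determine $\beta(n)=n-1$, and we show that $G(P)$ has a spanning tree of maximum degree at most three.

The central statement is that an independent set $R$ of $G(P)$ has at most one point more than its complement $B$. Our reduction to this statement, and the count of faces in the two plane graphs, follow the approach of Biedl~\etal~\cite{Biedl}. The count shows that it suffices to find $2|B|$ objects, each of which is an edge selected by a point of $B$ and ending in $R$, or a face that avoids $R$.

To find them, we deduce from the projection orders around one point which edges its neighbors must select. The nearest-neighbor lemma of Rahmati~\etal~\cite{RAKW} also forces edges: it supplies one edge for each point of $R$, which leads only to the known constants $3/4$ and $3/7$. We look around the points of $B$ instead, and replace that lemma with a new one about two adjacent cones (Lemma~\ref{lem:crowded}). The new lemma lets a point of $B$ that has too few objects of its own borrow from its neighbors.

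Table~\ref{tab:results} compares the previous bounds with ours.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
\textsl{Quantity} & \textsl{Lower bound} & \textsl{Tight}\\ \hline
Maximum matching~\cite{Babu} & $\lceil (n-1)/3\rceil$ & No\\ \hline
Maximum matching~\cite{Biedl} & $(3n-8)/7$ & No\\ \hline
Maximum matching [Here] & $\lfloor n/2\rfloor$ & Yes\\ \hline
Blocking set~\cite{Biedl} & $3n/4-2$ & No\\ \hline
Blocking set [Here] & $n-1$ & Yes\\ \hline
\end{tabular}
\caption{Bounds for the $\Theta_6$-graph of $n$ points.}
\label{tab:results}
\end{table}

\subsection{Outline}
Section~\ref{sec:prelim} fixes coordinates and splits $G(P)$ into two triangulations. Section~\ref{sec:key} proves the geometric lemmas. Section~\ref{sec:independent} bounds the size of an independent set, and Section~\ref{sec:matchings} derives the results on matchings. Section~\ref{sec:applications} treats blocking sets and spanning trees. Section~\ref{sec:conclusion} lists some remaining questions.

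\section{Preliminaries}\label{sec:prelim}
\paragraph{Cones and coordinates.}
Cone indices are taken modulo $6$. The cone $C_l(p)$ consists of the directions strictly between $l\pi/3$ and $(l+1)\pi/3$. Let $x_l(z)$ be the inner product of $z$ with the unit vector along the bisector of this cone. Then
\[
x_{l+3}=-x_l,\qquad x_l=x_{l-1}+x_{l+1},
\]
\[
C_l(p)=\{z:~x_{l-1}(z)>x_{l-1}(p),~x_{l+1}(z)>x_{l+1}(p)\}.
\]
General position means that distinct points of $P$ differ in every coordinate $x_l$.

Let $n_l(p)$ be the point of $P\cap C_l(p)$ with the smallest $x_l$-coordinate. We write $p\rightarrow q$ if $q=n_l(p)$ for some $l$, and we then call $p$ a \textit{child} of $q$. Both $p\rightarrow q$ and $q\rightarrow p$ may hold. All these notions are preserved, up to renumbering the cones, by a rotation through $\pi/3$ and by a reflection in a cone boundary.

\paragraph{Canonical triangles.}
For $q\in C_l(p)$, define the open triangle
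\[
\Delta(p,q)=\{z\in C_l(p):~x_l(z)<x_l(q)\}.
\]
Thus $p\rightarrow q$ if and only if $\Delta(p,q)$ contains no point of $P$. We will often describe this triangle from the side of the parent. If $c\in C_l(v)$, then
\begin{equation}\label{eq:child}
\Delta(c,v)=\{x_l>x_l(v),~~x_{l-1}<x_{l-1}(c),~~x_{l+1}<x_{l+1}(c)\}.
\end{equation}

\paragraph{Two triangulations.}
We use the following known fact.

\begin{theorem}\label{the:plane}{\tt \cite{Bonichon,Chew}}
For a point set in general position, the segments $p\,n_l(p)$ with $l$ even form a plane graph. The same holds for $l$ odd.
\end{theorem}

Choose six \textit{auxiliary points} $o_0,\dots,o_5$, with $o_l$ far away near the direction of the bisector of $C_l$. We can do this so that the enlarged set is in general position, $o_l\in C_l(p)$ for all $p\in P$, and both triangles $o_0o_2o_4$ and $o_1o_3o_5$ contain $P$ in their interiors. If $P\cap C_l(p)$ is empty, set $n_l(p)=o_l$. Auxiliary points are never children.

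The graph $H_0$ has vertex set $P\cup\{o_0,o_2,o_4\}$. Its edges are the directed edges $p\rightarrow n_l(p)$, for $p\in P$ and $l$ even, together with the three undirected sides of $o_0o_2o_4$. Define $H_1$ in the same way from the odd indices. Two points of $P$ are adjacent in $G(P)$ exactly when they are adjacent in $H_0$ or in $H_1$.

\begin{lemma}\label{lem:triangulation}
Each of $H_0$ and $H_1$ is a plane triangulation with $2n+1$ bounded faces.
\end{lemma}
\begin{proof}
Theorem~\ref{the:plane}, applied to $P\cup\{o_0,o_2,o_4\}$, shows that the directed edges of $H_0$ do not cross, and they lie inside the outer triangle. If $q$ is in an even cone of $p$, then $p$ is in an odd cone of $q$, so no edge occurs twice. Hence $H_0$ is a simple plane graph with $n+3$ vertices and $3n+3=3(n+3)-6$ edges. It is therefore a triangulation, and Euler's formula gives the number of faces. The proof for $H_1$ is the same.\qed
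\end{proof}

From now on a \textit{face} is a bounded face of $H_0$ or of $H_1$. A triangle that is a face of both is counted as two faces.

\paragraph{Free and busy cones.}
Let $v\in P$. Call $C_l(v)$ \textit{busy} if it contains a child of $v$, and \textit{free} otherwise. The six cones of $v$ are separated by six \textit{rays}. A ray is \textit{crowded} if both cones next to it are busy.

In each triangulation, $v$ has one outgoing edge in each of three alternate cones, and its incoming edges lie in the other three cones. Two consecutive edges around $v$ bound a face. This gives the following properties.

\begin{itemize}
\item[\texttt{F1)}] If $C_l(v)$ is free, then $v$, $n_{l-1}(v)$, $n_{l+1}(v)$ form a face. Both edges of this face at $v$ are outgoing, and we call $v$ its \textit{source}. A face has at most one source.
\item[\texttt{F2)}] If $C_l(v)$ is busy, then $v$, $n_{l-1}(v)$, and the child in $C_l(v)$ angularly closest to $C_{l-1}(v)$ form a face. The same holds with $l+1$ in place of $l-1$.
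\item[\texttt{F3)}] A face is \textit{cyclic} if its edges form a directed cycle. Such a face has no source, and its vertices belong to $P$. At each vertex its two edges lie in adjacent cones, so its corner there contains exactly one ray.
\end{itemize}

\section{Key Lemmas: Relationships}\label{sec:key}
We first relate components to independent sets. The next lemma is a known property of triangular-distance Delaunay graphs~\cite{Babu}; we include its short proof.

\begin{lemma}\label{lem:path}
Any two points $p,q\in P$ are joined in $G(P)$ by a path whose inner vertices lie in $\Delta(p,q)$.
\end{lemma}
\begin{proof}
Suppose that $q$ is in an even cone of $p$; the odd case is symmetric. For distinct $a,b\in P$, put
\[
D(a,b)=\{z:~x_j(z)<\max(x_j(a),x_j(b))\text{ for }j=0,2,4\}.
\]
This set is $\Delta(a,b)$ if $b$ is in an even cone of $a$, and $\Delta(b,a)$ otherwise. We show, by induction on $|P\cap D(a,b)|$, that $a$ and $b$ are joined by a path with inner vertices in $D(a,b)$.

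If $D(a,b)$ has no point of $P$, then $ab$ is an edge. Otherwise take $c\in P\cap D(a,b)$. Both $D(a,c)$ and $D(c,b)$ are contained in $D(a,b)\setminus\{c\}$, so the induction hypothesis connects $a$ to $c$ and $c$ to $b$.\qed
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $S\subseteq P$, and let $R$ contain one point from each component of $G(P)-S$. Then $R$ is an independent set of $G(R\cup S)$.
\end{lemma}
\begin{proof}
Suppose that $r\rightarrow r'$ in $G(R\cup S)$ for some $r,r'\in R$. Then $\Delta(r,r')$ has no point of $S$. By Lemma~\ref{lem:path}, $r$ and $r'$ are connected in $G(P)-S$, a contradiction.\qed
\end{proof}

Next we show that a crowded ray of $v$ forces an edge out of a neighbor of $v$.

\begin{lemma}\label{lem:forced}
Let $v\in P$, and suppose that $C_0(v)$ and $C_1(v)$ are busy. Let $p=n_0(v)$ and $q=n_1(v)$. Let $p'\in C_0(v)$ and $q'\in C_1(v)$ be the children of $v$ angularly closest to the ray between these two cones. If $x_1(p)<x_1(q)$, then
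\begin{enumerate}
\item $n_2(p)=q'$, so $v\rightarrow p\rightarrow q'\rightarrow v$ is a cyclic face; and
\item if $C_2(p)$ is busy, then $x_0(q)<x_0(p)$ and $p'=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place $v$ at the origin, and recall that $x_1=x_0+x_2$. A point of $P$ lies in $C_0(v)\cup C_1(v)$ exactly when $x_0>0$ and $x_1>0$. It is then in $C_0(v)$ if $x_2<0$, and in $C_1(v)$ if $x_2>0$. By~(\ref{eq:child}), the following triangles contain no point of $P$:
\begin{align*}
\Delta(p',v)&=\{x_0>0,~~x_1<x_1(p'),~~x_2>x_2(p')\},\\
\Delta(q',v)&=\{x_0<x_0(q'),~~x_1>0,~~x_2<x_2(q')\}.
\end{align*}

The point $p$ satisfies the last two inequalities of $\Delta(q',v)$, so $x_0(q')<x_0(p)$. Also $x_1(q')\geq x_1(q)>x_1(p)$. Therefore $q'\in C_2(p)$. By \texttt{F2}, the points $v,p,q'$ form a face of $H_0$, so $pq'$ is an edge of $H_0$. Since $p$ lies in the odd cone $C_5(q')$, this edge is directed from $p$ to $q'$. This proves the first statement.

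For the second statement, let $c\in C_2(p)$ be a child of $p$. Then
\[
\Delta(c,p)=\{x_0>x_0(c),~~x_1<x_1(c),~~x_2>x_2(p)\}
\]
contains no point of $P$. We have $x_1(c)>x_1(p)>0$ and $x_2(c)\geq x_2(q')>0$. The origin $v$ satisfies the last two inequalities of $\Delta(c,p)$, so $x_0(c)>0$. Thus $c\in C_1(v)$, and hence $x_1(q)\leq x_1(c)$. If $q\neq c$, then $q$ also satisfies the last two inequalities of $\Delta(c,p)$, so $x_0(q)<x_0(c)$. In either case,
\[
x_0(q)\leq x_0(c)<x_0(p).
\]

It remains to prove that $p'=p$. Assume otherwise. Then $x_0(p')>x_0(p)>x_0(c)$, and we make three deductions in turn.
\begin{itemize}
\item Since $q\notin\Delta(p',v)$, we have $x_1(p')<x_1(q)\leq x_1(c)$.
\item Since $p'\notin\Delta(c,p)$, it follows that $x_2(p')<x_2(p)$.
\item Since $p\notin\Delta(p',v)$, it follows that $x_1(p')<x_1(p)$.
\end{itemize}
Hence $x_1(p')/x_0(p')<x_1(p)/x_0(p)<1$. This says that $p$ is angularly closer than $p'$ to the ray between the two cones, on which $x_1=x_0$. By the choice of $p'$, the point $p$ is not a child of $v$. So some $w\in P$ lies in
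\[
\Delta(p,v)=\{x_0>0,~~x_1<x_1(p),~~x_2>x_2(p)\}.
\]
This point has $x_0(w)=x_1(w)-x_2(w)<x_0(p)$ and $x_1(w)<x_1(q)$. By the definitions of $p$ and $q$, it is in neither $C_0(v)$ nor $C_1(v)$. As $x_0(w)>0$, we get $x_1(w)<0<x_1(p')$. Together with $x_2(w)>x_2(p)>x_2(p')$, this puts $w$ in $\Delta(p',v)$, a contradiction.\qed
\end{proof}

Applying this lemma from both sides of the ray gives the form that we need.

\begin{lemma}\label{lem:crowded}
Suppose that the ray $\rho$ between $C_l(v)$ and $C_{l+1}(v)$ is crowded, and let $p=n_l(v)$ and $q=n_{l+1}(v)$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is a cyclic face $v\rightarrow u\rightarrow w\rightarrow v$ with $u\in\{p,q\}$, such that the cone of $u$ containing $w$ is free.
\item[(b)] The points $v,p,q$ form a cyclic face in both $H_0$ and $H_1$.
\end{enumerate}
In both cases, the corner at $v$ of each face named contains $\rho$.
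\end{lemma}
\begin{proof}
Rotate so that $l=0$, place $v$ at the origin, and define $p'$ and $q'$ as in Lemma~\ref{lem:forced}. At least one of the inequalities $x_1(p)<x_1(q)$ and $x_0(q)<x_0(p)$ holds: if the first fails, then $x_0(q)<x_1(q)<x_1(p)<x_0(p)$. The reflection in $\rho$ exchanges $C_j$ with $C_{1-j}$, and so it exchanges the two inequalities. We may therefore assume the first.

By Lemma~\ref{lem:forced}, $v\rightarrow p\rightarrow q'\rightarrow v$ is a cyclic face with $q'\in C_2(p)$. If $C_2(p)$ is free, then (a) holds. Otherwise $p'=p$ and $x_0(q)<x_0(p)$.

Now the reflected form of Lemma~\ref{lem:forced} applies. It shows that $v\rightarrow q\rightarrow p'\rightarrow v$ is a cyclic face with $p'\in C_5(q)$. If $C_5(q)$ is free, then (a) holds. Otherwise $q'=q$, and the two faces we have found give (b).\qed
\end{proof}

\section{Independent Sets of the Semi-Yao Graph}\label{sec:independent}
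Fix an independent set $R$ of $G(P)$, and let $B=P\setminus R$. Color the points of $R$ \textit{red}. Color the points of $B$ and the six auxiliary points \textit{blue}. A face is blue if all three of its vertices are blue.

Section~\ref{sec:count} expresses $|R|$ in terms of certain edges and faces. Section~\ref{sec:charge} distributes these among the points of $B$.

\subsection{Counting the faces}\label{sec:count}
Let $I$ be the number of directed edges of $H_0$ and $H_1$ that end at a red point. Each of them starts at a point of $B$. Let $T$ be the number of blue faces of $H_0$ and $H_1$ together.

\begin{lemma}\label{lem:count}
$I+T=4|B|-2|R|+2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triangulation} there are $4n+2$ faces, and by independence none has two red vertices. In each triangulation, the number of faces at a red point equals its degree. Over both triangulations the red points have $6|R|$ outgoing and $I$ incoming edges. Hence $4(|R|+|B|)+2=6|R|+I+T$.\qed
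\end{proof}

The nearest-neighbor lemma of~\cite{AKS,RAKW} gives every point a child when $n\geq 2$. So $I\geq |R|$, and $3|R|\leq 4|B|+2$. We will instead prove that $I+T\geq 2|B|$.

\subsection{Distributing the charge}\label{sec:charge}
Put one unit of charge on each of the $I$ edges and on each of the $T$ faces. We move the charge to the points of $B$ by the following rules.

\begin{itemize}
\item[\texttt{D1)}] An edge $v\rightarrow r$ with $r$ red gives its unit to $v$.
\item[\texttt{D2)}] A blue face with a source gives its unit to the source.
\item[\texttt{D3)}] A blue cyclic face divides its unit equally among those of its vertices at which its corner contains a crowded ray. If there is no such vertex, the unit is discarded.
\item[\texttt{D4)}] Let $v\rightarrow u\rightarrow w\rightarrow v$ be a cyclic face in which $w$ is red and the cone of $u$ containing $w$ is free. Then $u$ pays $1/2$ to $v$. (Both $u$ and $v$ are in $B$, since they are adjacent to $w$.)
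\end{itemize}

No rule creates charge, so the final charges of the points of $B$ sum to at most $I+T$.

Fix $v\in B$, and write $C_l$ for $C_l(v)$. Give $C_l$ the color of $n_l(v)$, and call $C_{l-1}$ and $C_{l+1}$ its \textit{neighbors}. If $C_l$ is free, then $n_{l-1}(v)$ and $n_{l+1}(v)$ are adjacent by \texttt{F1}, so they are not both red. Thus
\begin{equation}\label{eq:star}
\text{every free cone has a blue neighbor.}
\end{equation}

Define the \textit{score} of $v$ as the sum of the following nonnegative terms. One cone may score under both \texttt{S2} and \texttt{S3}.

\begin{itemize}
\item[\texttt{S1)}] A busy red cone scores $1$.
\item[\texttt{S2)}] A free red cone with $b$ busy neighbors scores $1-b/2$.
\item[\texttt{S3)}] A free cone, of either color, with two blue neighbors scores $1$.
\item[\texttt{S4)}] A ray between two busy blue cones scores $1/2$.
\end{itemize}

\begin{lemma}\label{lem:score}
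The final charge of $v$ is at least its score.
\end{lemma}
\begin{proof}
By \texttt{D1}, $v$ receives $1$ for each red cone. Consider a face for which $v$ pays under \texttt{D4}. At $v$, its outgoing edge lies in a free red cone. By \texttt{F3}, its incoming edge lies in a neighbor of that cone, and this neighbor is busy. The outgoing edge has only one face on each side. So $v$ pays at most $1/2$ for each pair consisting of a free red cone and a busy neighbor of it. This covers \texttt{S1}, \texttt{S2}, and all the payments made by $v$.

By \texttt{F1}, each free cone with two blue neighbors yields its own blue face with source $v$. Rule \texttt{D2} therefore covers \texttt{S3}.

Finally, let $\rho$ be a ray between two busy blue cones, and apply Lemma~\ref{lem:crowded}. The points $p$ and $q$ of that lemma are blue.
\begin{itemize}
\item If (a) holds and $w$ is red, then $v$ receives $1/2$ from $u$ by \texttt{D4}.
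\item If (a) holds and $w$ is blue, then the face is blue and cyclic. The ray in its corner at $u$ borders a free cone, so it is not crowded. At most two vertices share the unit under \texttt{D3}, and $v$ receives at least $1/2$.
\item If (b) holds, then $v$ receives at least $1/3$ from each of two blue cyclic faces.
\end{itemize}
By \texttt{F3}, different rays of $v$ use different faces. This covers \texttt{S4}.\qed
\end{proof}

The remaining step uses no geometry.

\begin{lemma}\label{lem:two}
Let six cyclically ordered cones be labeled red or blue, and free or busy, so that~(\ref{eq:star}) holds. Then the score is at least $2$.
\end{lemma}
\begin{proof}
A \textit{run} is a maximal sequence of consecutive free red cones. By~(\ref{eq:star}), a run has one or two cones. Its \textit{flanks} are the cone just before it and the cone just after it. A flank is either blue or busy red, and by~(\ref{eq:star}) both flanks of a run of two cones are blue.

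Suppose that a run has two blue flanks, of which $b$ are busy. A run of one cone scores $(1-b/2)+1$, by \texttt{S2} and \texttt{S3}. A run of two cones scores $2-b/2$, by \texttt{S2}. In both cases \emph{the run scores at least $1$, and at least $3/2$ if one of its flanks is free.}

We distinguish three cases by the number of busy red cones.

\medskip\noindent\textit{Case 1: at least two busy red cones.}
They score $2$ by \texttt{S1}.

\medskip\noindent\textit{Case 2: exactly one busy red cone.}
Let it be $C_0$. It scores $1$, and we need one more unit. If any of $C_2,C_3,C_4$ is red, then its run has two blue flanks and supplies this unit. So assume that all three are blue. If $C_3$ is free, then it scores $1$ by \texttt{S3}. If $C_3$ is busy, then one of the following holds.
\begin{itemize}
\item $C_2$ is busy. The ray between $C_2$ and $C_3$ scores $1/2$.
\item $C_2$ is free and $C_1$ is blue. Then $C_2$ scores $1$.
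\item $C_2$ is free and $C_1$ is red. Then $C_1$ is free, its only busy neighbor is $C_0$, and it scores $1/2$.
\end{itemize}
The same argument with $C_4,C_5$ in place of $C_2,C_1$ finds another $1/2$ in different terms.

\medskip\noindent\textit{Case 3: no busy red cone.}
Now every run has two blue flanks, so two runs already score $2$.

If there is no run, then all cones are blue. Each free cone scores $1$, which we split between its two rays. Every ray then has at least $1/2$, and the score is at least $3$.

If there is exactly one run, number the cones so that it ends with $C_0$. Then $C_1,\dots,C_4$ are blue. If $C_2$ or $C_3$ is free, it scores $1$, and the run supplies the other unit. Otherwise the ray between $C_2$ and $C_3$ scores $1/2$. In that case, either $C_1$ is free and the run scores at least $3/2$, or $C_1$ is busy and the ray between $C_1$ and $C_2$ adds $1/2$ to the unit of the run. The total is again at least $2$.\qed
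\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{the:independent}
Let $P$ be a finite planar point set in general position. Every independent set $R$ of $G(P)$ satisfies $|R|\leq |P\setminus R|+1$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:score} and~\ref{lem:two}, every point of $B$ ends with charge at least $2$, so $I+T\geq 2|B|$. Lemma~\ref{lem:count} gives $4|B|-2|R|+2\geq 2|B|$, that is, $|R|\leq |B|+1$.\qed
\end{proof}

\section{Matchings in the $k$-Semi-Yao Graph}\label{sec:matchings}
We first prove the conjecture, which concerns $k=1$, and then pass to any $k$.

\subsection{The case $k=1$}

\begin{theorem}\label{the:matching}
Let $P$ be a set of $n$ points in general position in the plane. Then
\[
c(G(P)-S)\leq |S|+1\qquad\text{for every } S\subseteq P.
\]
Consequently, the $\Theta_6$-graph $G(P)$ has a matching of size $\lfloor n/2\rfloor$.
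\end{theorem}
\begin{proof}
Let $R$ contain one point from each component of $G(P)-S$. By Lemma~\ref{lem:reduction}, $R$ is independent in $G(R\cup S)$. Theorem~\ref{the:independent}, applied to the point set $R\cup S$, gives $|R|\leq |S|+1$. By the Tutte--Berge formula, a maximum matching misses at most one vertex.\qed
\end{proof}

For points on a vertical line, $G(P)$ is a path. So the inequalities of Theorems~\ref{the:independent} and~\ref{the:matching} are tight.

\subsection{The general case: any $k\geq 1$}
Larger values of $k$ make the matching property tolerant to failures.

\begin{theorem}
Let $F\subseteq P$ with $|F|\leq k-1$. After the vertices of $F$ are deleted, the \ksyg~of $P$ has a near-perfect matching. The statement is false if $k-1$ is replaced by $k$.
\end{theorem}
\begin{proof}
In any cone, the first point of $P\setminus F$ is among the first $k$ points of $P$. So the remaining graph contains $G(P\setminus F)$, and Theorem~\ref{the:matching} applies.

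For the second statement, take $n\geq k+2$ points on a vertical line, with $n-k$ even. Deleting the $k$ points just above the lowest point isolates it, and leaves an even number of vertices.\qed
\end{proof}

\section{The Applications}\label{sec:applications}
\subsection{Blocking Sets}
Theorem~\ref{the:independent} solves the blocking problem of Section~\ref{sec:problem}.

\begin{theorem}
For every $n\geq 1$, $\beta(n)=n-1$.
\end{theorem}
\begin{proof}
Let a finite set $B$ block a set $P$ of $n$ points. We may assume that $B\cap P=\emptyset$. Since the triangles to be blocked are open, we may also perturb $B$ so that $P\cup B$ is in general position. An edge $p\rightarrow q$ of $G(P\cup B)$ with $p,q\in P$ would give a triangle $\Delta(p,q)$ containing no point of $P$ and no point of $B$, which is impossible. So $P$ is independent in $G(P\cup B)$, and $n\leq |B|+1$.

Conversely, $n$ points on a vertical line are blocked by the $n-1$ midpoints of consecutive points.\qed
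\end{proof}

\subsection{Spanning Trees of Small Degree}
A vertex of $G(P)$ can have degree $n-1$. Win~\cite{Win} proved that, for any integer $h\geq 3$, a connected graph $G$ with $c(G-S)\leq (h-2)|S|+2$ for all $S$ has a spanning tree of maximum degree at most $h$. Theorem~\ref{the:matching} gives this hypothesis for $h=3$, and with $S=\emptyset$ it gives connectivity.

\begin{corollary}
The $\Theta_6$-graph of a point set in general position has a spanning tree of maximum degree at most three.
\end{corollary}

\section{Discussion and Conclusion}\label{sec:conclusion}
We have shown that every $\Theta_6$-graph has a near-perfect matching, and that the smallest possible blocking set for $n$ points has size $n-1$. By an affine transformation, the same results hold when the equilateral triangles are replaced by the homothets of any fixed triangle and of its reflection through a point.

Our proof establishes that the matching exists. It can then be found in $O(n^{3/2})$ time by the algorithm of Micali and Vazirani~\cite{MV}, since $G(P)$ has at most $6n$ edges. A geometric algorithm with near-linear running time would be of interest. So would a kinetic data structure that repairs the matching quickly as the structure of~\cite{RAKW} updates the graph.

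The argument depends on the split into two triangulations, which is special to six cones. It does not tell us for which other numbers of cones the theta graph always has a near-perfect matching.

\end{document}
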